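\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\dist}{\mathrm{dist}}

\title[Non-degeneracy and moderate growth]{Non-degeneracy conditions for braided tensor categories of moderate growth}
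\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shimizu proved that four non-degeneracy conditions on a braided finite tensor category are equivalent. We extend this theorem to all braided tensor categories of moderate growth, over an algebraically closed field of any characteristic. More generally, we show that the radical of Lyubashenko's pairing on the coend of such a category is the ideal generated by the augmentation ideal of the coend of the M\"uger center. The growth hypothesis cannot be omitted: using the Delannoy category, we construct a braided tensor category whose M\"uger center is trivial and for which the other three conditions fail.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Brugui\`eres and M\"uger \cite{Bru,Mu}, the $S$-matrix of a ribbon fusion category is invertible exactly when the M\"uger center is trivial. Shimizu \cite[Theorem 1.1]{Shi} removed semisimplicity from this statement. He showed that, for a braided \emph{finite} tensor category, triviality of the M\"uger center is equivalent to the non-degeneracy of Lyubashenko's pairing \cite{Lyu}, to factorizability \cite{ENO}, and to weak factorizability. His proof compares Frobenius-Perron dimensions of categories, so it depends on finiteness.

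Many natural braided tensor categories are not finite, for instance the representation categories of quantum groups and supergroups. In that setting triviality of the M\"uger center is often taken as the definition of non-degeneracy; see, {\it e.g.}, \cite{SY}. This paper studies whether that condition still implies the other three.

Let $\C$ be a braided tensor category with braiding $\sigma$. Its \emph{M\"uger center} $\C'$ consists of the objects $V$ with $\sigma_{X,V}\sigma_{V,X}=\id$ for all $X$. It is \emph{trivial} if all such objects are direct sums of copies of $\unit$. The coend $\F=\int^{X}X^*\otimes X$ is a Hopf algebra in the ind-completion of $\C$, and it carries a Hopf pairing $\omega:\F\otimes\F\to\unit$. We write $\Rad(\omega)$ for the largest subobject $U\subset\F$ such that $\omega$ vanishes on $U\otimes\F$. We also have a linear map and a functor
\begin{gather*}
\Omega:\Hom(\unit,\F)\to\Hom(\F,\unit),\quad f\mapsto\omega\circ(f\otimes\id),\\
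G:\C\boxtimes\C\to\Z(\C),\quad X\boxtimes Y\mapsto X_+\otimes Y_-,
\end{gather*}
where $X_+=(X,\sigma_{X,-})$ and $Y_-=(Y,\sigma_{-,Y}^{-1})$. Finally, $\C$ has \emph{moderate growth} if, for each $X$, the length of $X^{\otimes n}$ is bounded by an exponential function of $n$.

Our first result is the following.

\begin{theorem}\label{thm:main}
Let $\C$ be a braided tensor category of moderate growth. Then the following are equivalent:
\begin{enumerate}
\item The pairing $\omega$ is non-degenerate, that is, $\Rad(\omega)=0$.
\item The functor $G$ is fully faithful and its image is closed under subquotients.
\item The map $\Omega$ is injective.
\item The M\"uger center of $\C$ is trivial.
\end{enumerate}
\end{theorem}

No semisimplicity, projective objects, ribbon structure or fiber functor is assumed. The hypothesis holds for finite tensor categories and for the finite-dimensional comodules over any coquasitriangular Hopf algebra.

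For finite $\C$, (2) means that $G$ is an equivalence, since its source and target have the same Frobenius-Perron dimension. Moreover (1) then makes $\Omega$ bijective. So Theorem~\ref{thm:main} contains Shimizu's theorem. For infinite $\C$ one cannot ask $G$ to be an equivalence (compare \cite[\S1.1]{BJSS}). Indeed, $\mathbb{Z}$-graded vector spaces with a generic braiding form a semisimple category with trivial M\"uger center, and its Drinfeld center is not semisimple.

We prove a more precise statement, which allows an arbitrary M\"uger center. Let $\F_{\C'}^+\subset\F$ be the augmentation ideal of the coend of $\C'$ (see \S\ref{subsec:coend}).

\begin{theorem}\label{thm:radical}
If $\C$ has moderate growth, then $\Rad(\omega)=\F_{\C'}^+\cdot\F$.
\end{theorem}

For every braided tensor category, $(2)\Rightarrow(1)\Rightarrow(3)\Rightarrow(4)$ (Proposition~\ref{prop:general}). One would therefore like to have Theorem~\ref{thm:main} with no hypothesis on $\C$. We show that this is false.

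\begin{theorem}\label{thm:example}
In characteristic zero there is a braided tensor category which satisfies {\rm(4)} but none of {\rm(1)}, {\rm(2)}, {\rm(3)}.
\end{theorem}

The conclusion of Theorem~\ref{thm:radical} fails for this category as well. We do not know whether (3) implies (1) without a growth hypothesis.

The closest earlier results are the following. Brochier, Jordan, Safronov and Snyder \cite{BJSS} added further equivalent conditions to Shimizu's list. D\'ecoppet \cite{Dec} proved a version relative to the M\"uger center, which gives the finite case of Theorem~\ref{thm:radical}. Both results concern finite categories. Kinnear \cite{Kin} proved relative invertibility for the non-finite representation categories of Lusztig's quantum groups at suitable roots of unity.

Our main tool is a theorem on modules over algebras in $\C$ (Theorem~\ref{thm:baer}). It implies that simple algebras are exact in braided tensor categories of moderate growth. For finite tensor categories, with no braiding, this was conjectured by Etingof and Ostrik and proved by Coulembier, Stroi\'nski and Zorman \cite{CSZ}, following Skryabin's work on Hopf algebras \cite{Skr}. Coulembier and Sherman \cite{CS} obtained results of this kind for commutative algebras in symmetric categories of moderate growth with suitable fiber functors. Our argument is different. It is modeled on the Hewitt-Savage zero-one law \cite{HeS}, on von Neumann's reduction of errors by majority vote \cite{vN}, and on the supermodularity argument behind Harder-Narasimhan filtrations.

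\subsection*{Organization of this paper}

Section~\ref{sec:prelim} fixes notation and recalls the description of $\Z(\C)$ as the category of $\F$-modules.

Section~\ref{sec:modules} contains the only direct use of moderate growth. We construct a dimension function that matches the growth of lengths. With it we show that almost invariant submodules of $T^{\otimes n}\otimes Y$ are close to submodules coming from $Y$. Theorem~\ref{thm:baer} follows.

In Section~\ref{sec:nondeg} we apply this to $\F$-modules and prove Theorems~\ref{thm:main} and~\ref{thm:radical}.

In Section~\ref{sec:example} we prove Theorem~\ref{thm:example}. The example consists of Yetter-Drinfeld modules over a Lie algebra of triangular operators in the Delannoy category of Harman, Snowden and Snyder \cite{HS,HSS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tensor categories}

We fix an algebraically closed field $k$ and follow the conventions of \cite{EGNO}. A \emph{tensor category} is an essentially small, locally finite, $k$-linear abelian rigid monoidal category with $\mathrm{End}(\unit)=k$. We treat it as strict. The evaluation is $\ev_X:X^*\otimes X\to\unit$. We write $X^n=X^{\otimes n}$, and $\ell(X)$ is the length of $X$. The tensor product is exact, and $\ell(X\otimes Y)\ge\ell(X)\ell(Y)$. In a braided tensor category ${}^*X\cong X^*$. Tensor subcategories are full and closed under subquotients.

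The ind-completion $\Ind(\C)$ is a Grothendieck category with exact tensor product. If $I\in\Ind(\C)$ is injective and $X\in\C$, then $I\otimes X$ is injective. Hence $I\otimes-$ turns short exact sequences of $\C$ into split ones.

As an abelian category, $\C$ is the category of finite-dimensional comodules over a coalgebra $\Gamma$, and $\C\boxtimes\C$ corresponds to $\Gamma\otimes_k\Gamma$ \cite[\S\S1.9, 1.11]{EGNO}. In particular, each object of $\C\boxtimes\C$ is a subobject of some $X\boxtimes Y$ and a quotient of some $X'\boxtimes Y'$.

\subsection{The coend}\label{subsec:coend}

From now on $\C$ is braided. Let $i_X:X^*\otimes X\to\F$ be the universal dinatural transformation. Then $\F$ is the directed union of the images of the $i_X$. Its unit is $u=i_\unit$, and its multiplication $\mu$ and Hopf pairing $\omega$ are determined by
\begin{align}
\mu\circ(i_X\otimes i_Y)&=i_{X\otimes Y}\circ(\sigma_{X^*\otimes X,Y^*}\otimes\id_Y),\label{eq:mult}\\
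\omega\circ(i_X\otimes i_Y)&=(\ev_X\otimes\ev_Y)\circ(\id\otimes\sigma_{Y^*,X}\sigma_{X,Y^*}\otimes\id);\label{eq:omega}
\end{align}
see \cite{Lyu} or \cite[\S3.1]{Shi}. We set
\[
\F_{\C'}^+=\sum_{V\in\C'}\mathrm{Im}(i_V-u\circ\ev_V),\qquad
\J=\F_{\C'}^+\cdot\F=\mu(\F_{\C'}^+\otimes\F).
\]
By \eqref{eq:omega}, $\F_{\C'}^+\subset\Rad(\omega)$. The radical of a Hopf pairing is an ideal, so
\begin{equation}\label{eq:easy}
\J\subset\Rad(\omega).
\end{equation}

\begin{lemma}\label{lem:coeff}
{\rm(a)} If $S_1,\dots,S_r$ are pairwise non-isomorphic simple objects, then $\bigoplus_jS_j^*\otimes S_j\to\F$ is a monomorphism.

{\rm(b)} If $i_X=u\circ\ev_X$, then $X$ is a direct sum of copies of $\unit$.
\end{lemma}
\begin{proof}
The coend $\int^XX\boxtimes X$ in $\Ind(\C^{\mathrm{op}}\boxtimes\C)$ is the bicomodule $\Gamma$, and the image of $X\boxtimes X$ in it is the coefficient coalgebra of $X$. Both claims are standard for coefficient coalgebras. They pass to $\F$, which is the image of $\Gamma$ under the exact faithful functor $X\boxtimes Y\mapsto X^*\otimes Y$.
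\end{proof}

\subsection{The Drinfeld center}\label{subsec:center}

An object $(M,c)\in\Z(\C)$ is a right $\F$-module by
\[
a_M\circ(\id_M\otimes i_X)=(\ev_X\otimes\id_M)\circ(\id_{X^*}\otimes c_X)\circ(\sigma_{M,X^*}\otimes\id_X).
\]
This identifies $\Z(\C)$ with the category of right $\F$-modules whose underlying object lies in $\C$. The result is due to Majid. The proof in \cite[\S3.4]{Shi} uses only the universal property of coends, so it applies when $\F$ is an ind-object.

By naturality of $\sigma$, the action on $X_+\otimes M$ is $\id_X\otimes a_M$, and
\begin{equation}\label{eq:action}
\ev_Y\circ(\id_{Y^*}\otimes a_{Y_-})=\omega\circ(i_Y\otimes\id_\F).
\end{equation}
The functors $X\mapsto X_\pm$ are fully faithful tensor functors, and $V_+=V_-$ if and only if $V\in\C'$. Since $\Z(\C)$ is braided, the duals of $X_+\otimes Y_-$ are isomorphic to $(X^*)_+\otimes(Y^*)_-$. The functor $G$ is exact and faithful.

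\subsection{Modules over an algebra}

Let $R$ be an algebra in $\C$. Modules are right modules in $\C$, and $R$ acts on $X\otimes L$ through the module $L$. The internal Hom represents $X\mapsto\Hom_R(X\otimes L,M)$. Explicitly,
\begin{equation}\label{eq:ihom}
\iHom(L,M)=\mathrm{Ker}\bigl(M\otimes L^*\to M\otimes(L\otimes R)^*\bigr),
\end{equation}
where the arrow is the difference of the maps induced by the two actions. It is left exact, and $\iHom(X\otimes L,M)\cong\iHom(L,M)\otimes X^*$.

\section{Moderate growth and modules over algebras}\label{sec:modules}

\subsection{An extension property}

The aim of this section is to prove:

\begin{theorem}\label{thm:baer}
Let $\C$ be a braided tensor category of moderate growth, let $R$ be an algebra in $\C$, and let $Y$ and $M$ be $R$-modules. Suppose that $\iHom(Y,M)\to\iHom(Y_0,M)$ is an epimorphism for every submodule $Y_0\subset Y$. Then
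\[
\iHom(X\otimes Y,M)\to\iHom(U,M)
\]
is an epimorphism for every $X\in\C$ and every submodule $U\subset X\otimes Y$.
\end{theorem}

Given $X$, put $T_0=X\oplus Y\oplus M\oplus R$ and $T=\unit\oplus T_0\oplus T_0^*$. We may replace $\C$ by the tensor subcategory generated by $T$, and we do so until the theorem is proved. Thus $T^*\cong T$, and every object is a subquotient of a finite direct sum of copies of some $T^n$. By supermultiplicativity and moderate growth, the limit
\[
\rho=\lim_{n\to\infty}\ell(T^n)^{1/n}
\]
exists and is finite.

\subsection{A dimension function}

Let $I$ be the injective hull of $\unit$ in $\Ind(\C)$. Let $\mathcal{V}$ be the set of isomorphism classes of ind-objects that embed in $I\otimes X$ for some $X\in\C$.

\begin{lemma}\label{lem:dim}
There is a function $h:\mathcal{V}\to\R_{\ge0}$ with the following properties, where $d(X):=h(I\otimes X)$ for $X\in\C$:
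\begin{enumerate}
\item[(a)] $h(0)=0$, and $h(V)\le h(V')+h(V'')$ if $0\to V'\to V\to V''$ is exact.
\item[(b)] $h(V\otimes X)=h(V)d(X)$.
\item[(c)] $d$ is additive on short exact sequences and multiplicative.
\item[(d)] $d(X^*)=d(X)\ge\ell(X)$ and $d(T)=\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\lambda\ge\rho$, let $\mathcal{K}_\lambda$ be the set of functions $h:\mathcal{V}\to\R_{\ge0}$ that are additive on direct sums and satisfy (a), $h(I)=1$, and $h(V\otimes T)\le\lambda h(V)$ for all $V$. Each $V$ embeds in some $(I\otimes T^n)^{\oplus r}$, and then $h(V)\le r\lambda^n$. Hence $\mathcal{K}_\lambda$ is a compact convex subset of $\R^{\mathcal{V}}$.

We have $\dim\Hom(\unit,I\otimes T^n)=[T^n:\unit]\le\ell(T^n)$. So for $\lambda>\rho$ the function
\[
V\mapsto\sum_{n\ge0}\lambda^{-n}\dim\Hom(\unit,V\otimes T^n)
\]
is finite, and a positive multiple of it lies in $\mathcal{K}_\lambda$. By compactness $\mathcal{K}_\rho=\bigcap_{\lambda>\rho}\mathcal{K}_\lambda$ is non-empty.

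For $X\in\C$ define
\[
(P_Xh)(V)=\frac{h(V)+h(V\otimes X)}{1+h(I\otimes X)}.
\]
Since $X\otimes T\cong T\otimes X$, this is a continuous self-map of $\mathcal{K}_\rho$. Choose a minimal non-empty closed convex subset $\mathcal{K}\subset\mathcal{K}_\rho$ stable under all $P_X$.

By the Schauder-Tychonoff theorem, $P_X$ has a fixed point $h_0\in\mathcal{K}$. This means that $h_0(-\otimes X)=c\,h_0$ for a constant $c$. The set of all $h\in\mathcal{K}$ with $h(-\otimes X)=c\,h$ is closed and convex. It is stable under every $P_{X'}$ because $\C$ is braided, so it equals $\mathcal{K}$. Thus any $h\in\mathcal{K}$ satisfies (a) and (b). It satisfies (c) because $I\otimes-$ splits exact sequences, and $d(T)\le\rho$.

It remains to prove (d). For simple $S$ put $d_0(S)=\sqrt{d(S)d(S^*)}$, and extend $d_0$ additively. As $\unit\subset S\otimes S^*$, we have $d_0\ge\ell$. The Cauchy-Schwarz inequality gives $d_0(X)\le\sqrt{d(X)d(X^*)}$ for all $X$. Applying this to products of two simple objects shows that $d_0$ is submultiplicative. Hence $\ell(T^{nr})\le d_0(T^n)^r$ for all $r$, and
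\[
\rho^n\le d_0(T^n)\le\tfrac12\bigl(d(T^n)+d((T^n)^*)\bigr)=d(T)^n\le\rho^n.
\]
So $d(T)=\rho$. Equality in the second step forces $d(S)=d(S^*)$ for each composition factor $S$ of $T^n$. Therefore $d=d_0$, and (d) follows.
\end{proof}

\subsection{An inequality for subobjects}

For a subobject $W\subset X\otimes Y$ and an object $B$, we put
\[
W^B=(\sigma_{B,X}\otimes\id_Y)(B\otimes W)\subset X\otimes B\otimes Y.
\]
For subobjects $U^-\subset U^+\subset B\otimes Y$, we put
\begin{equation}\label{eq:median}
\begin{aligned}
{}[U^-,U^+;W]&=(X\otimes U^-)+\bigl((X\otimes U^+)\cap W^B\bigr)\\
&=(X\otimes U^+)\cap\bigl((X\otimes U^-)+W^B\bigr).
\end{aligned}
\end{equation}
The two expressions agree by the modular law. The product on the right-hand side of the next inequality expresses that $X$ and $B$ behave like independent random variables.

\begin{lemma}\label{lem:indep}
Let $W^-\subset W^+\subset X\otimes Y$ and $U^-\subset U^+\subset B\otimes Y$. Put $U=[U^-,U^+;W^-]$ and $Q=(X\otimes U^+)/\bigl((X\otimes U^+)\cap(W^+)^B\bigr)$. Then
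\[
d(X\otimes U^+)-d(U)\le d(Y)\,d(W^+/W^-)\,d(U^+/U^-)+d(Q).
\]
\end{lemma}
\begin{proof}
Let $E=W^+/W^-$. Since $I\otimes E$ is injective, the projection $I\otimes W^+\to I\otimes E$ extends to $I\otimes X\otimes Y$. Let $K$ be the kernel of the adjoint morphism $I\otimes X\to I\otimes E\otimes Y^*$. Then
\begin{equation}\label{eq:hK}
h(K)\ge d(X)-d(E)d(Y).
\end{equation}
The extension vanishes on $K\otimes Y$, so $(K\otimes Y)\cap(I\otimes W^+)\subset I\otimes W^-$. Tensoring on the left with $B$ and applying $\sigma_{B,I\otimes X}\otimes\id_Y$, we get
\[
(K\otimes B\otimes Y)\cap(I\otimes(W^+)^B)\subset I\otimes(W^-)^B.
\]
Hence the kernel $P$ of $K\otimes U^+\to I\otimes Q$ lies in $I\otimes U$. The kernel of $P\to I\otimes(U/(X\otimes U^-))$ lies in $K\otimes U^-$. Lemma~\ref{lem:dim} now gives
\[
h(K)d(U^+)\le h(P)+d(Q)\le h(K)d(U^-)+d(U)-d(X)d(U^-)+d(Q).
\]
Combining this with \eqref{eq:hK} proves the claim.
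\end{proof}

\subsection{Almost invariant sequences}

For subobjects $U,U'\subset T^n\otimes Y$, we set
\[
|U|=\rho^{-n}d(U),\quad e(U,U')=|U|-|U\cap U'|,\quad \dist(U,U')=e(U,U')+e(U',U).
\]
The function $e$ is increasing in its first argument and satisfies the triangle inequality. Also $\dist(U,U')=|U+U'|-|U\cap U'|$.

A \emph{translate} of $U\subset T^m\otimes Y$ is a subobject $(g\otimes\id_Y)(T^{n-m}\otimes U)$ with $n\ge m$ and $g\in\mathrm{Aut}(T^n)$. A sequence $V_n\subset T^n\otimes Y$ is \emph{almost invariant} if there are numbers $\eta_m\to0$ such that $\dist(V',V_n)\le\eta_m$ for every $n\ge m$ and every translate $V'\subset T^n\otimes Y$ of $V_m$.

Fix such a sequence. For $U\subset T^b\otimes Y$ the limits
\[
D(U)=\lim_{n}e(V_n,T^{n-b}\otimes U),\qquad D'(U)=\lim_{n}e(T^{n-b}\otimes U,V_n)
\]
exist, because the sequences are Cauchy. Put $\delta=D+D'$. Then $\delta(V_m)\le\eta_m$. If $V',U'\subset T^n\otimes Y$ are translates of $V_m$ and $U$, then
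\begin{equation}\label{eq:translate}
|e(V',U')-D(U)|\le\eta_m,\qquad |e(U',V')-D'(U)|\le\eta_m.
\end{equation}
To see this, apply an automorphism of $T^n$ so that $U'=T^{n-b}\otimes U$. Then compare $T^{n'-n}\otimes V'$ with $V_{n'}$ and let $n'\to\infty$.

\begin{lemma}\label{lem:step}
Let $X$ and $B$ be powers of $T$, let $W\subset X\otimes Y$ and $U^-\subset U^+\subset B\otimes Y$, and put $U=[U^-,U^+;W]$. Then
\begin{align*}
D(U)&\le D(U^+)+d(Y)D(W)D(U^-),\\
D'(U)&\le D'(U^-)+d(Y)D'(W)D'(U^+).
\end{align*}
\end{lemma}
\begin{proof}
Put $N=T^n$, $X_1=N\otimes X$ and $B_1=N\otimes B$. Let $W^+\subset X_1\otimes Y$ and $V\subset B_1\otimes Y$ be the terms of our sequence in these objects. Set
\[
W^-=W^+\cap(N\otimes W),\qquad U_1^\pm=V\cap(N\otimes U^\pm).
\]
By the hexagon axioms, $\widetilde U=[N\otimes U^-,N\otimes U^+;N\otimes W]$ is the image of $N\otimes N\otimes U$ under $\id_N\otimes\sigma_{N,X}\otimes\id_{B\otimes Y}$. So $\widetilde U$ is a translate of $U$. Moreover
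\[
[U_1^-,U_1^+;W^-]\subset(X_1\otimes V)\cap\widetilde U.
\]
Apply Lemma~\ref{lem:indep} to $W^\pm$ and $U_1^\pm$, divide by $d(X_1\otimes B_1)$, and use $U_1^+\subset V$. This gives
\begin{align*}
e(X_1\otimes V,\widetilde U)\le{}&e(V,N\otimes U^+)+d(Y)\,e(W^+,N\otimes W)\,e(V,N\otimes U^-)\\
&+e\bigl(X_1\otimes V,(W^+)^{B_1}\bigr).
\end{align*}
Let $n\to\infty$. By \eqref{eq:translate}, the left-hand side tends to $D(U)$ and the last term tends to $0$. This proves the first inequality.

For the second, consider $\C^{\mathrm{op}}$ with the same tensor product and the braiding given by the morphisms $\sigma_{B,X}^{-1}$. Transporting $h$ along the duality functor gives a function as in Lemma~\ref{lem:dim} for $\C^{\mathrm{op}}$. It has the same $d$, since $d(X^*)=d(X)$. So the first inequality holds in $\C^{\mathrm{op}}$.

Now replace each subobject by the corresponding quotient, which is a subobject in $\C^{\mathrm{op}}$. This commutes with translation and with $W\mapsto W^B$. It exchanges sums and intersections, and it exchanges the two arguments of $e$. Hence the sequence remains almost invariant, $D$ is exchanged with $D'$, and $U^+$ with $U^-$. The construction of $U$ is preserved by \eqref{eq:median}. Thus the first inequality in $\C^{\mathrm{op}}$ is the second one in $\C$.
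\end{proof}

\begin{proposition}\label{prop:descent}
Let $V_n\subset T^n\otimes Y$ be an almost invariant sequence of submodules. Then $\inf\delta(Y_0)=0$, where $Y_0$ runs over the submodules of $Y$.
\end{proposition}
\begin{proof}
Let $c$ be the infimum. Choose $m\ge1$ and $\varepsilon>0$ with $d(Y)\eta_m\le\varepsilon<1/4$. Put $X=T^m$ and $W=V_m$. We construct a submodule $A$ by a majority vote among copies of $W$, and bound $\delta(A)$ from both sides.

\medskip\noindent{\bf Upper bound}.
Define submodules $A_{q,t}\subset X^q\otimes Y$ for $q\ge0$ and $t\in\mathbb{Z}$ as follows. Put $A_{0,t}=0$ for $t<0$ and $A_{0,t}=Y$ for $t\ge0$, and let
\[
A_{q+1,t}=[A_{q,t-1},A_{q,t};W].
\]
Then $A_{q,t}$ increases with $t$, is zero for $t<0$, and equals $X^q\otimes Y$ for $t\ge q$. For $-1\le t\le q$ we have
\[
D(A_{q,t})\le d(Y)\binom{q}{t+1}\varepsilon^{t+1},\qquad
D'(A_{q,t})\le d(Y)\binom{q}{t}\varepsilon^{q-t}.
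\]
These bounds are clear for $t=-1$ and $t=q$. The other cases follow by induction on $q$ from Lemma~\ref{lem:step} and Pascal's rule. For $r\ge1$ put $B=X^{2r}$ and $A=A_{2r,r}\subset B\otimes Y$. Then
\begin{equation}\label{eq:upper}
\delta(A)\le2d(Y)(4\varepsilon)^r.
\end{equation}

\medskip\noindent{\bf Lower bound}.
Choose a composition series of $B$, with factors $Z_1,\dots,Z_{\ell(B)}$. It filters $B\otimes Y$, and $A$ induces submodules $A_j\subset Z_j\otimes Y$. Let $Q_j=(Z_j\otimes Y)/A_j$, and let $Y_j$ be the kernel of the adjoint morphism $\pi_j:Y\to{}^*Z_j\otimes Q_j$ of the projection. Then $Y_j$ is a submodule of $Y$ and $Z_j\otimes Y_j\subset A_j$.

Put $N=T^n$ and $V=V_n$. We compare the subobjects $V^{Z_j}$ and $N\otimes A_j$ of $N\otimes Z_j\otimes Y$. Let $C_j$ be their intersection. Since $(N\otimes Y_j)^{Z_j}\subset N\otimes A_j$, we have
\begin{equation}\label{eq:low1}
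d(N\otimes A_j)-d(C_j)\ge d(Z_j)\,d(N)\,e(N\otimes Y_j,V).
\end{equation}
Next, the image of $Z_j\otimes V\to N\otimes Q_j$ is isomorphic to $V^{Z_j}/C_j$. The adjoint morphism $V\to{}^*Z_j\otimes N\otimes Q_j$ is the restriction of $\id_N\otimes\pi_j$, up to a braiding isomorphism. So its kernel is $V\cap(N\otimes Y_j)$. It factors through ${}^*Z_j\otimes(V^{Z_j}/C_j)$, and therefore
\begin{equation}\label{eq:low2}
d(V^{Z_j})-d(C_j)\ge d(Z_j)^{-1}\,d(N)\,e(V,N\otimes Y_j).
\end{equation}

The graded pieces of $V^B$ and $N\otimes A$ are $V^{Z_j}$ and $N\otimes A_j$, and those of their intersection lie in the $C_j$. We add \eqref{eq:low1} and \eqref{eq:low2}, sum over $j$, and use $d(Z_j)\ge1$. This gives
\[
d(B)\,\dist(V^B,N\otimes A)\ge\sum_jd(Z_j)^{-1}\dist(V,N\otimes Y_j).
\]
Let $n\to\infty$. By \eqref{eq:translate} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:lower}
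\delta(A)\ge\frac{c}{d(B)}\sum_jd(Z_j)^{-1}\ge c\left(\frac{\ell(B)}{d(B)}\right)^2.
\end{equation}

\medskip
Since $B=T^{2mr}$ and $d(T)=\rho$, we have $(\ell(B)/d(B))^{1/r}\to1$ as $r\to\infty$. As $4\varepsilon<1$, the bounds \eqref{eq:upper} and \eqref{eq:lower} force $c=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:baer}}

Put $f(L)=d(\iHom(L,M))$ for a module $L$. For a submodule $U\subset T^n\otimes Y$, set
\[
\theta(U)=\rho^{-n}\bigl(f(U)+f((T^n\otimes Y)/U)\bigr)-f(Y).
\]
Then $\rho^n\theta(U)$ is the value of $d$ on the cokernel of $\iHom(T^n\otimes Y,M)\to\iHom(U,M)$. So $\theta\ge0$, and by hypothesis $\theta$ vanishes on submodules of $Y$. The object $X$ in the theorem is a summand of $T$, so it suffices to prove $\theta=0$.

The function $\theta$ is invariant under translation. It is also supermodular:
\begin{equation}\label{eq:super}
\theta(U)+\theta(U')\le\theta(U\cap U')+\theta(U+U').
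\end{equation}
To see this, apply $\iHom(-,M)$ to $0\to U\cap U'\to U\oplus U'\to U+U'\to0$ and to the corresponding sequence of quotients.

Let $0\to L'\to L\to L''\to0$ be an exact sequence of modules. By \eqref{eq:ihom} and the snake lemma, there is an exact sequence
\[
0\to\iHom(L'',M)\to\iHom(L,M)\to\iHom(L',M)\to Q,
\]
where $Q$ is a quotient of $M\otimes(L''\otimes R)^*$. With $\kappa=d(M)(1+d(R))$ we get $|f(L)-f(L')|\le\kappa\,d(L'')$ and $|f(L)-f(L'')|\le\kappa\,d(L')$. Comparing $U$ and $U'$ with $U\cap U'$ gives
\begin{equation}\label{eq:lip}
|\theta(U)-\theta(U')|\le2\kappa\,\dist(U,U').
\end{equation}
In particular $\theta$ is bounded.

For real $\alpha$ let $s(\alpha)$ be the supremum of $\varphi(U)=\theta(U)-\alpha|U|$ over all $n$ and all submodules $U\subset T^n\otimes Y$. This is a finite convex function of $\alpha$. Fix $\alpha>0$ at which it is differentiable. If $\varphi(U)\ge s(\alpha)-\eta$, then
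\[
s(\alpha\pm\beta)\ge s(\alpha)-\eta\mp\beta|U|\qquad(\beta>0).
\]
Hence $|U|\to-s'(\alpha)$ uniformly as $\varphi(U)\to s(\alpha)$.

By translation invariance we can choose submodules $V_n\subset T^n\otimes Y$ with $\varphi(V_n)\to s(\alpha)$. Let $V'\subset T^n\otimes Y$ be a translate of $V_m$. By \eqref{eq:super}, both $\varphi(V'\cap V_n)$ and $\varphi(V'+V_n)$ are at least $\varphi(V_m)+\varphi(V_n)-s(\alpha)$. So $|V'\cap V_n|$ and $|V'+V_n|$ both tend to $-s'(\alpha)$ as $m\to\infty$, uniformly in $n\ge m$ and $V'$. Thus $(V_n)$ is almost invariant.

For each submodule $Y_0\subset Y$, \eqref{eq:lip} now gives
\[
s(\alpha)\le\varphi(Y_0)+(2\kappa+\alpha)\delta(Y_0)\le(2\kappa+\alpha)\delta(Y_0).
\]
By Proposition~\ref{prop:descent}, $s(\alpha)\le0$. So $\theta(U)\le\alpha\,d(Y)$ for all $U$. A convex function is differentiable at arbitrarily small $\alpha>0$, and therefore $\theta=0$. \qed

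\subsection{Simple modules}

\begin{corollary}\label{cor:simple}
Let $R$ be an algebra in a braided tensor category of moderate growth, and let $Y$ be a simple $R$-module. Then every submodule $U\subset X\otimes Y$ is a quotient of $X'\otimes Y$ for some object $X'$.
\end{corollary}
\begin{proof}
For simple $Y$ the hypothesis of Theorem~\ref{thm:baer} holds for every $M$. Take $M=U$. Then $H=\iHom(X\otimes Y,U)$ maps onto $\iHom(U,U)$. Hence the evaluation $H\otimes X\otimes Y\to U$ is an epimorphism, already on $H\otimes U$.
\end{proof}

\begin{remark}
Suppose that $Y$ is also faithful, as is automatic when $R$ is simple. Then $R\subset{}^*Y\otimes Y$, so every module is a quotient of some $X\otimes Y$. Applying this to left modules and dualizing, we see that every module embeds in some $X\otimes Y$. By Theorem~\ref{thm:baer}, every functor $\iHom(-,M)$ is exact. This is the exactness of simple algebras mentioned in the introduction.
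\end{remark}

\section{Non-degeneracy and the M\"uger center}\label{sec:nondeg}

In this section $\C$ is any braided tensor category unless stated otherwise.

\subsection{Morphisms and subobjects in the Drinfeld center}

\begin{lemma}\label{lem:hom}
The morphisms $X_+\otimes Y_-\to X'_+\otimes Y'_-$ in $\Z(\C)$ are exactly those of the form
\[
f=(b\otimes\id_{Y'})\circ(\id_X\otimes a),
\]
with $V\in\C'$ and morphisms $a:Y\to V\otimes Y'$ and $b:X\otimes V\to X'$ in $\C$.
\end{lemma}
\begin{proof}
Such an $f$ is a morphism in $\Z(\C)$ because $V_+=V_-$. Conversely, a morphism $f$ corresponds by rigidity to a morphism $(X'^*\otimes X)_+\to(Y'\otimes Y^*)_-$. The two half-braidings agree on its image $V_0$, so $V_0\in\C'$. The factorization through $V_0$ gives morphisms $X\to X'\otimes V_0$ and $V_0\otimes Y\to Y'$. Their adjoints are the required $b$ and $a$, with $V={}^*V_0$.
\end{proof}

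We call an object of $\Z(\C)$ \emph{covered} if it is a quotient of some $X_+\otimes Y_-$. Quotients and finite direct sums of covered objects are covered.

\begin{proposition}\label{prop:covered}
If $\C$ has moderate growth, then every subobject of $X_+\otimes Y_-$ is covered.
\end{proposition}
\begin{proof}
Let $S\in\C$ be simple. Then $\F$ acts on $S_-$ through a quotient algebra $R\subset{}^*S\otimes S$, which lies in $\C$. By \S\ref{subsec:center} and Corollary~\ref{cor:simple}:
\begin{equation}\label{eq:simple}
\text{each subobject of $X_+\otimes S_-$ is a quotient of some $X'_+\otimes S_-$.}
\end{equation}
We show in three steps that the kernel of any morphism $f:X_+\otimes Y_-\to M$ is covered.

First suppose that $M=X'_+\otimes S_-$ with $S$ simple. Write $f$ as in Lemma~\ref{lem:hom}, and let $\bar Y$ be the image of $a:Y\to V\otimes S$. Then $\mathrm{Ker}(f)$ is the preimage of a subobject
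\[
K\subset X_+\otimes\bar Y_-\subset(X\otimes V)_+\otimes S_-.
\]
By \eqref{eq:simple} and Lemma~\ref{lem:hom}, $K$ is the image of $(b_1\otimes\id)(\id_{X_1}\otimes a_1)$ for some $V_1\in\C'$, $a_1:S\to V_1\otimes\bar Y$ and $b_1:X_1\otimes V_1\to X$. Let $Y_1$ be the pullback of $a_1$ and $V_1\otimes Y\to V_1\otimes\bar Y$. It comes with an epimorphism $Y_1\to S$ and a morphism $\tilde a_1:Y_1\to V_1\otimes Y$. The image of
\[
(b_1\otimes\id)(\id\otimes\tilde a_1):(X_1)_+\otimes(Y_1)_-\to X_+\otimes Y_-
\]
maps onto $K$. So $\mathrm{Ker}(f)$ is the sum of this image and $X_+\otimes\mathrm{Ker}(a)_-$, and it is covered.

Next suppose that $M$ is simple and $f$ is an epimorphism. Then $M^*$ embeds in $(X^*)_+\otimes(Y^*)_-$. Being simple, it embeds in $(X^*)_+\otimes S_-$ for some composition factor $S$ of $Y^*$. By \eqref{eq:simple} and duality, $M$ embeds in some $X'_+\otimes(S^*)_-$. So the first step applies.

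In general we use induction on the length of $\mathrm{Im}(f)$. If $f\ne0$, let $f_1$ be the induced map to a simple quotient of $\mathrm{Im}(f)$. By the second step, $\mathrm{Ker}(f_1)$ is the image of some $g:X'_+\otimes Y'_-\to X_+\otimes Y_-$. The image of $fg$ has smaller length, so $\mathrm{Ker}(fg)$ is covered. It maps onto $\mathrm{Ker}(f)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:radical}}

The theorem follows from Proposition~\ref{prop:covered} and the next lemma.

\begin{lemma}\label{lem:radical}
If every subobject of every $X_+\otimes Y_-$ is covered, then $\Rad(\omega)=\J$.
\end{lemma}
\begin{proof}
For $Y\in\C$ put $K_Y=i_Y^{-1}(\Rad(\omega))$. The radical is the union of the $i_Y(K_Y)$. By \eqref{eq:easy}, it suffices to show $i_Y(K_Y)\subset\J$.

By \eqref{eq:action}, $K_Y$ is the largest $\F$-submodule of $(Y^*)_+\otimes Y_-$ contained in $\mathrm{Ker}(\ev_Y)$. By hypothesis it is the image of a morphism $f:X_+\otimes Y'_-\to(Y^*)_+\otimes Y_-$. Lemma~\ref{lem:hom} and rigidity let us write
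\[
f=\tau\circ(b\otimes a),\qquad\tau=\id_{Y^*}\otimes\ev_V\otimes\id_Y,
\]
with $V\in\C'$, $a:Y'\to V\otimes Y$ and $b:X\to Y^*\otimes V^*=(V\otimes Y)^*$. Now
\[
0=\ev_Y\circ f=\ev_{V\otimes Y}\circ(b\otimes a)=\ev_{Y'}\circ(a^*b\otimes\id_{Y'}),
\]
so $a^*b=0$. By dinaturality $i_{V\otimes Y}\circ(b\otimes a)=0$, and hence
\[
i_Y\circ f=(i_Y\tau-i_{V\otimes Y})\circ(b\otimes a).
\]
On the other hand, \eqref{eq:mult} gives
\[
(i_{V\otimes Y}-i_Y\tau)\circ(\sigma_{V^*\otimes V,Y^*}\otimes\id_Y)=\mu\circ\bigl((i_V-u\circ\ev_V)\otimes i_Y\bigr).
\]
Therefore the image of $i_Y\circ f$ lies in $\J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first collect the implications that need no growth hypothesis.

\begin{proposition}\label{prop:general}
For every braided tensor category, {\rm(4)} holds if and only if $G$ is fully faithful. Moreover $(2)\Rightarrow(1)\Rightarrow(3)\Rightarrow(4)$.
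\end{proposition}
\begin{proof}
Assume (4). By Lemma~\ref{lem:hom}, $G$ is full on objects of the form $X\boxtimes Y$. Given $f:G(M)\to G(M')$, choose an epimorphism $p:X\boxtimes Y\to M$ and a monomorphism $j:M'\to X'\boxtimes Y'$. Then $G(j)fG(p)=G(g)$ for some $g$. As $G$ is faithful, $g$ vanishes on $\mathrm{Ker}(p)$ and has image in $M'$. So $f$ comes from a morphism $M\to M'$.

Conversely, suppose that $G$ is full and $V\in\C'$. Then $\id_V:G(V\boxtimes\unit)\to G(\unit\boxtimes V)$ is a sum of morphisms factoring through $\unit$. Hence $V$ is a direct sum of copies of $\unit$.

Assume (2). Then (4) holds, so $\J=0$. Every subobject of $X_+\otimes Y_-$ lies in the image of $G$ and is therefore covered. Lemma~\ref{lem:radical} gives (1). Next, (1) implies (3) because $\mathrm{Ker}(\Omega)=\Hom(\unit,\Rad(\omega))$.

Finally, suppose that $\C'$ is not trivial. We find a non-zero morphism $\unit\to\F_{\C'}^+$, so that (3) fails. If $\C'$ contains a simple object $V\not\cong\unit$, choose a non-zero $\gamma:\unit\to V^*\otimes V$. Then $(i_V-u\circ\ev_V)\gamma\ne0$ by Lemma~\ref{lem:coeff}(a). Otherwise $\unit$ is the only simple object of $\C'$. The ind-object $\F_{\C'}^+$ is a sum of objects of $\C'$, and it is non-zero by Lemma~\ref{lem:coeff}(b). So it contains $\unit$.
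\end{proof}

It remains to prove $(4)\Rightarrow(2)$ when $\C$ has moderate growth. We know that $G$ is fully faithful. Let $U\subset G(M)$ be a subobject. Since $G(M)$ embeds in some $X_+\otimes Y_-$, Proposition~\ref{prop:covered} shows that $U$ is the image of a morphism $G(X'\boxtimes Y')\to G(M)$. This morphism is $G(g)$ for some $g$. By exactness $U=G(\mathrm{Im}(g))$ and $G(M)/U\cong G(\mathrm{Coker}(g))$. This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{example}
Let $(H,r)$ be a coquasitriangular Hopf algebra of any dimension, and let $\C$ be its category of finite-dimensional comodules. Then $\F=H$ as a vector space. Up to the antipode in the second variable, $\omega$ is the form
\[
(a,b)\mapsto r(b_{(1)},a_{(1)})\,r(a_{(2)},b_{(2)}).
\]
So the Drinfeld map $H\to H^*$ defined by this form is injective if and only if $\C'$ is trivial.
\end{example}

\begin{example}
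Let $\C$ be a semisimple ribbon tensor category of moderate growth, possibly with infinitely many simple objects. The computation in \cite[\S5.1]{Shi} identifies $\Omega$ with the $S$-matrix, up to rescaling its columns. So the rows of the $S$-matrix are linearly independent if and only if $\C'$ is trivial.
\end{example}

\section{A degenerate category with trivial M\"uger center}\label{sec:example}

In this section $k$ has characteristic zero. We write $[P]$ for $1$ or $0$ according as the statement $P$ is true or false.

\subsection{The Delannoy category}

We recall the category $\D$ constructed in \cite{HS} and studied in \cite{HSS}. Below, `invariant' and `orbit' refer to the group $\mathrm{Aut}(\R,<)$. Integrals are taken with respect to the compactly supported Euler characteristic. An open $n$-cell has measure $(-1)^n$, and Fubini's theorem holds.

Each invariant subset $P\subset\R^n$ gives an object $C(P)$. Morphisms $C(P)\to C(P')$ are invariant functions on $P'\times P$, composed as integral operators. We have $C(P)\otimes C(P')=C(P\times P')$, and $C(P)$ is self-dual by $\langle f,g\rangle=\int fg$. The category $\D$ is the additive and idempotent completion. We use the following facts from \cite[\S\S1, 4, 6]{HSS}:
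\begin{itemize}
\item $\D$ is a semisimple symmetric tensor category.
\item $C(\R)=\unit\oplus L_\bullet\oplus L_\circ$ is a sum of three non-isomorphic simple objects, and $L_\bullet^*\cong L_\circ$.
\item If $L\not\cong\unit$ is simple, then its restriction to the stabilizer of a point is semisimple but not simple.
\end{itemize}
By Frobenius reciprocity, the last fact gives $\dim\Hom(C(\R),L\otimes L^*)\ge2$. So $L\otimes L^*$ contains $L_\bullet$ or $L_\circ$. Hence:
\begin{equation}\label{eq:delannoy}
\text{every non-trivial tensor subcategory of $\D$ contains $C(\R)$.}
\end{equation}

A \emph{family} in $M\in\D$ with parameters in $P$ is a morphism $C(P)\to M$. For $M=C(\R^n)$ it is an invariant function on $\R^n\times P$. Families can be tensored pointwise, multiplied by invariant functions, reparametrized, and integrated over some of the parameters. All of this is done by precomposition with morphisms between the objects $C(P)$. So these operations make sense in every $M$ and commute with morphisms $M\to M'$.

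\subsection{A Lie algebra of triangular operators}

Let $\pi$ be the idempotent endomorphism of $C(\R)$ given by $(\pi f)(x)=-\int_{y>x}f(y)$, and let $Y$ be its image. Its categorical dimension is $\mathrm{tr}(\pi)=0$. The dual $Y^*$ is the image of the transpose $\pi^t$. So $Y$ and $Y^*$ are the images of the families
\[
p_c(x)=[x<c]\quad\text{and}\quad\lambda_c(x)=-[x>c]\qquad(c\in\R),
\]
respectively. For $s<t$ we have
\begin{equation}\label{eq:pl}
\langle\lambda_c,p_{c'}\rangle=[c<c'],\qquad\int_{c<t}p_c=\int_{s<c<t}p_c=-p_t.
\end{equation}
We regard $Y\otimes Y^*$ as the algebra of operators on $Y$. Let $\n\subset Y\otimes Y^*$ be the image of the family $p_c\otimes\lambda_{c'}$, $c\le c'$. By \eqref{eq:pl}, $\n$ is closed under multiplication and the trace vanishes on it. In particular, $\n$ is a Lie algebra acting on $Y$.

\begin{lemma}\label{lem:Ysimple}
The $\n$-module $Y$ is simple.
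\end{lemma}
\begin{proof}
The object $Y$ contains the constant function $1=-\int p_c$, and it is neither $\unit$ nor $C(\R)$. So it has exactly two non-zero proper subobjects: the constants and the kernel of $\int:Y\to\unit$. They contain $1$ and $1-p_c$, respectively. The operator $p_c\otimes\lambda_c$ sends both of these to $p_c$, which lies in neither subobject.
\end{proof}

Let $\mathcal{S}$ be the category of those $\n$-modules in $\D$ that are subquotients of finite direct sums of the modules $Y^{a,b}=Y^{\otimes a}\otimes(Y^*)^{\otimes b}$. The key point is:

\begin{lemma}\label{lem:trivial}
If $\n$ acts trivially on $M\in\mathcal{S}$, then $M$ is a direct sum of copies of $\unit$.
\end{lemma}
\begin{proof}
For $s<t$, the family $x_{s,t}=(p_t-p_s)\otimes\lambda_t$ lies in $\n$ and has square zero on $Y$. So $g_{s,t}=\exp(x_{s,t})$ acts on every $M\in\mathcal{S}$. Define an operator $\Theta$ on the space $\Hom_\D(C(\R),M)$ of one-parameter families by
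\[
(\Theta v)(s)=-\int_{t>s}g_{s,t}\,v(t).
\]
It is natural in $M$.

We claim that $\Theta$ is unipotent for $M=Y^{a,b}$. Since $\D$ is semisimple, it is then unipotent for every $M\in\mathcal{S}$. For $M=C(\R)$ with trivial action, however, $\Theta v=v\circ\pi^t$. This operator is an idempotent other than the identity, so this module is not in $\mathcal{S}$. The objects of $\mathcal{S}$ with trivial action form a tensor subcategory of $\D$, and the lemma follows from \eqref{eq:delannoy}.

We now prove the claim. Let $P_t$ be multiplication by $p_t$ on $Y$, and use the same symbol for its transpose on $Y^*$. Then
\begin{align*}
P_tp_c&=p_{\min(c,t)},&g_{s,t}\,p_c&=p_c+[t<c](p_t-p_s),\\
P_t\lambda_c&=[c<t]\lambda_c,&g_{s,t}\,\lambda_c&=\lambda_c-[s\le c<t]\lambda_t.
\end{align*}
On both $Y$ and $Y^*$ we have $P_sg_{s,t}=g_{s,t}P_s=P_s$ and $P_s(1-P_t)=0$. Evaluating on the family $p_c$ and using \eqref{eq:pl}, we also find that, on $Y$,
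\begin{equation}\label{eq:proj}
P_t=-\int_{c<t}p_c\otimes\lambda_c,\qquad1-P_t=-\int_{c>t}(p_c-p_t)\otimes\lambda_c.
\end{equation}

For a subset $\Sigma$ of the $a+b$ tensor factors, let $\Pi_\Sigma(t)$ act by $P_t$ on the factors in $\Sigma$ and by $1-P_t$ on the others. These projections decompose $\Hom_\D(C(\R),Y^{a,b})$ as $\bigoplus_\Sigma E_\Sigma$. On $Y^{a,b}$ the operator $g_{s,t}$ acts factor by factor. So the relations above give
\[
\Theta(E_\Sigma)\subset\bigoplus_{\Sigma'\subset\Sigma}E_{\Sigma'}.
\]
It suffices to show that, for $v\in E_\Sigma$, the $\Sigma$-component of $\Theta v$ is $v$.

If the $j$-th factor is $Y$, put $y_j(c)=p_c$ and $y_j(c;t)=p_c-p_t$. If it is $Y^*$, put $y_j(c)=y_j(c;t)=\lambda_c$. Applying \eqref{eq:proj} or its transpose to each factor, we see that $E_\Sigma$ is spanned by families $v(t)=v'(t)\otimes v''(t)$, where
\[
v'(t)=\int_{c\in O',\ \text{all }c_j<t}\ \bigotimes_{j\in\Sigma}y_j(c_j),\qquad
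v''(t)=\int_{c\in O'',\ \text{all }c_j>t}\ \bigotimes_{j\notin\Sigma}y_j(c_j;t).
\]
Here $O'$ and $O''$ are orbits of tuples, and we have reordered the factors.

Let $s<t$, and apply $P_sg_{s,t}=P_s$ to each factor of $v'(t)$. Consider the part of the domain where exactly $q\ge1$ of the distinct values of the $c_j$ lie in $[s,t)$. There the integrand does not depend on these $q$ values. They range over $\{s\le z_1<\dots<z_q<t\}$, which has measure $(-1)^q+(-1)^{q-1}=0$. So only the part with all $c_j<s$ contributes, and the result is $v'(s)$.

Next, $(1-P_s)g_{s,t}$ sends $y_j(c;t)$ to $y_j(c;s)$ for $c>t$. Hence the $\Sigma$-component of $(\Theta v)(s)$ is
\[
-v'(s)\otimes\int_{t>s}\ \int_{c\in O'',\ \text{all }c_j>t}\ \bigotimes_{j\notin\Sigma}y_j(c_j;s).
\]
For fixed $c$ with all $c_j>s$, the variable $t$ ranges over an open interval, which has measure $-1$. So the expression equals $v'(s)\otimes v''(s)=v(s)$, as required.
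\end{proof}

\subsection{Proof of Theorem~\ref{thm:example}}

Let $H=U(\n)$ be the enveloping algebra, a cocommutative Hopf algebra in $\Ind(\D)$. Let $\C$ be the category of left Yetter-Drinfeld modules over $H$ whose underlying $\n$-module lies in $\mathcal{S}$. Their underlying objects lie in $\D$, so $\C$ is a braided tensor category. As $\D$ is symmetric, we may use Sweedler notation, in which the braiding is
\[
\sigma(m\otimes m')=m_{(-1)}m'\otimes m_{(0)}.
\]
We use two objects of $\C$. The first is $Y$ with the trivial coaction. The second is $\Phi=\unit\oplus\n\subset H$, with the adjoint action and the coaction given by the comultiplication. It belongs to $\C$ because $\n\subset Y\otimes Y^*$.

We first prove (4). Let $M\in\C'$. By the Poincar\'e-Birkhoff-Witt theorem for symmetric categories in characteristic zero \cite[\S1.3.7]{DM}, symmetrization identifies the coalgebra $H$ with $\mathrm{Sym}(\n)$. So the coaction of $M$ is the exponential of its linear part $\delta_1:M\to\n\otimes M$, whose iterates are symmetric and eventually zero.

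The double braiding on $Y\otimes M$ is $y\otimes m\mapsto m_{(-1)}y\otimes m_{(0)}$. It equals $\exp(r)$, where $r$ is the nilpotent endomorphism obtained from $\delta_1$ and the action of $\n$ on $Y$. Since $M\in\C'$, we get $r=0$. Since $\n\subset Y\otimes Y^*$, this gives $\delta_1=0$. Thus the coaction of $M$ is trivial.

The double braiding on $\Phi\otimes M$ now sends $x\otimes m$ to $x\otimes m+1\otimes xm$ for $x\in\n$. Hence $\n$ acts trivially on $M$. By Lemma~\ref{lem:trivial}, $M$ is a direct sum of copies of $\unit$.

We next show that (3) fails. Let $\gamma:\unit\to Y^*\otimes Y$ be the coevaluation followed by the symmetry, and put $\chi=i_Y\circ\gamma$. By Lemmas~\ref{lem:Ysimple} and~\ref{lem:coeff}(a), $\chi\ne0$. For $M\in\C$, \eqref{eq:omega} shows that $\Omega(\chi)\circ i_M$ is the morphism
\[
M^*\otimes M\to\unit,\qquad\phi\otimes m\mapsto\mathrm{tr}_Y(\phi_{(-1)})\,\langle\phi_{(0)},m\rangle.
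\]
As $\n$ is closed under multiplication, the image of $H$ in $Y\otimes Y^*$ is the sum of $\n$ and the scalars. The trace vanishes on $\n$, and it vanishes on the scalars because $\dim Y=0$. Hence $\Omega(\chi)=0$.

So (3) fails, and by Proposition~\ref{prop:general} so do (1) and (2). \qed

\end{document}
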